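\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumerate,tikz}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rate}{rate}

\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\uD}{\underline{\mathrm{D}}}
\newcommand{\uE}{\underline{\mathrm{E}}}

\newcommand{\smalltab}[4]{%
\begin{tikzpicture}[scale=0.7]
\draw (0,-2) grid (2,0);
\draw[very thick] (2,0)--(2,-2)--(0,-2)--(0,-3);
\node at (0.5,-0.5) {${#1}$};
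\node at (1.5,-0.5) {${#2}$};
\node at (0.5,-1.5) {${#3}$};
\node at (1.5,-1.5) {${#4}$};
\node at (2.35,-0.5) {\scriptsize D};
\node at (2.35,-1.5) {\scriptsize D};
\node at (1.5,-2.25) {\scriptsize E};
\node at (0.6,-2.25) {\scriptsize A};
\node at (0.25,-2.7) {\scriptsize A};
\end{tikzpicture}}

\begin{document}

\begin{center}
{\Large{\sc A Short Proof of the Multi-Catalan Tableaux Formula\\[0.05in] for the Two-Species TASEP}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The purpose of this note is to give a short proof of Mandelshtam's formula for the steady state of the two-species TASEP with open boundaries. The formula says that the probability of a state is proportional to the total weight of the multi-Catalan tableaux of that type. We let one extra particle cross a frozen configuration on $n-1$ sites and come back as a hole, which produces a closed walk on the states with $n$ sites. Erasing one row or column of a tableau shows that the flow defined by the tableaux is a sum of these closed walks, so it is balanced at every state. The proof needs no Matrix Ansatz, no induction and no auxiliary Markov chain. As a by-product, we obtain a chain on the tableaux that projects to the TASEP.
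\end{abstract}

\section{Introduction}

The Totally Asymmetric Simple Exclusion Process (TASEP) is a basic model of transport, in which particles move in one direction along a row of $n$ sites and never share a site. When particles can enter and leave at the two ends, its steady state has a rich combinatorial structure; see for example \cite{DS,CW}.

This note concerns the version with a heavy and a light species. A state is a word of length $n$ in the letters $\D$ (heavy particle), $\A$ (light particle) and $\E$ (hole). For arbitrary words $U$ and $W$, the transitions are the \emph{swaps}
\[
U\D\E W \xrightarrow{\ 1\ } U\E\D W, \qquad U\D\A W \xrightarrow{\ 1\ } U\A\D W, \qquad U\A\E W \xrightarrow{\ 1\ } U\E\A W,
\]
together with the \emph{entry} and the \emph{exit}
\[
\E W \xrightarrow{\ \alpha\ } \D W, \qquad\qquad U\D \xrightarrow{\ \beta\ } U\E.
\]
The label on a transition $t$ is its rate, written $\rate(t)$, and $\alpha,\beta>0$. This is the two-species PASEP at $q=0$. The number $r$ of $\A$'s never changes, so the process lives on the set $\Omega_{n,r}$ of words of length $n$ with $r$ $\A$'s.

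Given a function $f$ on $\Omega_{n,r}$, the \emph{flow} through a transition $t$ out of a state $X$ is $f(X)\rate(t)$. The function $f$ is stationary exactly when, at every state, the total flow in equals the total flow out. This criterion is the same in continuous time and for the discrete chain of \cite{M}, in which $t$ has probability $\rate(t)/(n+1)$.

The steady state was computed by Arita \cite{Arita} and Uchiyama \cite{U} with the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Mandelshtam \cite{M} then expressed it as a sum over multi-Catalan tableaux (Theorem \ref{main} below), and gave two proofs. The first shows by induction that the tableau sums agree with a matrix product, and quotes the Matrix Ansatz for stationarity. Mandelshtam and Viennot \cite{MV} extended this approach to all $q$. The matrices can be avoided, but the cancellation behind the Ansatz still has to be carried out: one lists the transitions into and out of a state, expands each term, and checks that the sum vanishes (see \cite{DEHP,BE}). The second proof in \cite{M} builds a Markov chain on the tableaux, following Corteel and Williams \cite{CWmc}, and balances it by a case analysis of the predecessors of a tableau. In a similar spirit, Duchi and Schaeffer \cite{DS} used a bijection on marked two-row configurations, and Cao \cite{Cao} gave a short proof for one species using a permutation of marked binary trees. Cao also notes, without details, that tuples of trees handle the present model.

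Our aim is a self-contained proof that works directly with the tableaux and never has to find the predecessors of a state or of a tableau. It has two ingredients, and both have appeared before. One is the removal of a row or column at a corner, as in \cite{CW,M}, which we prove again in the form we need. The other is a family of closed walks. For one species these are the \emph{tagged particle cycles} of Fayolle and Furtlehner \cite[Section 4]{FF}, who related the currents along them to the recursions of the Matrix Ansatz. Our contribution is to put the two together: the symbol in a corner of a tableau tells us which closed walk is carrying the corresponding transition. This observation takes the place of both the Matrix Ansatz cancellation and the construction of a chain or permutation.

In Section \ref{sec_tableaux} we define the tableaux, state the formula and give the whole proof. In Section \ref{sec_chain}, which is not needed for that proof, we use the same walks to produce a Markov chain on the tableaux.

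\section{Multi-Catalan tableaux}\label{sec_tableaux}

\begin{defn}
The \emph{diagram} of a word $X=x_1\cdots x_n$ has a row $i$ for each $x_i\in\{\D,\A\}$, a column $j$ for each $x_j\in\{\E,\A\}$, and a box $(i,j)$ whenever row $i$ and column $j$ exist and $i<j$. Row indices increase from top to bottom, and column indices increase from right to left. A row or column may have no boxes. We call $(i,j)$ a DE, DA, AE or AA box according to the word $x_ix_j$.
\end{defn}

\begin{defn}\label{def_tableau}
A \emph{multi-Catalan tableau} $T$ with $\type(T)=X$ is a placement of $\alpha$'s and $\beta$'s in the diagram of $X$, subject to the rules below. A box is called \emph{blocked} if there is a $\beta$ to its right in its row, or an $\alpha$ below it in its column.
\begin{enumerate}[i.]
\item Blocked boxes and AA boxes are empty.
\item Each remaining box holds one symbol: $\alpha$ or $\beta$ in a DE box, $\beta$ in a DA box, and $\alpha$ in an AE box.
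\end{enumerate}
\end{defn}

\begin{defn}
If $X$ has $k$ $\D$'s and $\ell$ $\E$'s, then the \emph{weight} $\wt(T)$ of a tableau of type $X$ is $\alpha^k\beta^{\ell}$ times the product of its symbols. We set
\[
\weight(X)=\sum_{\type(T)=X}\wt(T), \qquad\qquad Z_{n,r}=\sum_{X\in\Omega_{n,r}}\weight(X).
\]
The empty word has one tableau, of weight $1$.
\end{defn}

\begin{thm}[Mandelshtam {\cite[Theorem 2.1]{M}}]\label{main}
Let $n\geq 1$, $0\leq r\leq n$ and $\alpha,\beta>0$. The two-species TASEP on $\Omega_{n,r}$ has a unique stationary distribution, given by
\[
\Prob(X)=\frac{\weight(X)}{Z_{n,r}}.
\]
\end{thm}

For example, Figure \ref{fig_DDEA} gives $\Prob(\D\D\E\A)=(\alpha^2\beta^3+2\alpha^3\beta^3)/Z_{4,1}$.

\begin{figure}[ht]
\centering
\smalltab{}{\beta}{}{\beta}\hspace{1.5cm}
\smalltab{\beta}{\alpha}{}{\beta}\hspace{1.5cm}
\smalltab{\beta}{}{\beta}{\alpha}
\caption{The three tableaux of type $\D\D\E\A$, of weights $\alpha^2\beta^3$, $\alpha^3\beta^3$ and $\alpha^3\beta^3$. The lower right box is $(2,3)$.}
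\label{fig_DDEA}
\end{figure}

\begin{rem}
These are the \emph{condensed} tableaux of \cite[Definitions 2.7--2.9]{M}, which are the ones used in both proofs there. In the staircase version \cite[Definition 2.1]{M}, the kind of a box (DE, DA or AE) has to be read from the diagonal for the two versions to agree. Reading it from the nearest symbols would give $\D\D\A$ the weight $\alpha^2\beta(\alpha+\beta)$, whereas balance at this state requires $\weight(\D\D\A)=\alpha\weight(\E\D\A)=\alpha^2\beta^2$.
\end{rem}

\subsection{Tours}

We write $X^{(i)}$ for the word $X$ with its $i$th letter deleted.

\begin{defn}
Take a word in which one $\D$ or one $\E$ is underlined. In a \emph{step}, a $\uD$ changes places with its right neighbor, or turns into $\uE$ if it is the last letter. Likewise, an $\uE$ changes places with its left neighbor, or turns into $\uD$ if it is the first letter.
\end{defn}

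If the underlined letter passes an equal letter, then the word is unchanged and we call the step \emph{idle}. Every other step performs a transition of the TASEP, and we say that the position underlined before the step \emph{drives} this transition. Thus a swap is driven by its left letter if that is a $\D$, and by its right letter if that is an $\E$. In particular, $\D\E\to\E\D$ has two drivers. The entry is driven by position $1$, and the exit by position $n$.

\begin{defn}
The \emph{tour} of a word $V$ of length $n-1$ is the closed walk of $2n$ steps
\[
\uD V\to\cdots\to V\uD\to V\uE\to\cdots\to\uE V\to\uD V.
\]
\end{defn}

For instance, the tour of $\D\E\A$ is
\[
\uD\D\E\A\to\D\uD\E\A\to\D\E\uD\A\to\D\E\A\uD\to\D\E\A\uE\to\D\E\uE\A\to\D\uE\E\A\to\uE\D\E\A\to\uD\D\E\A,
\]
where the first and sixth steps are idle. The tour of $V$ runs once through every way of inserting $\uD$ or $\uE$ into $V$. Hence the step from $X$ with position $i$ underlined occurs once in the tour of $X^{(i)}$, and in no other tour.

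\begin{lemma}\label{erase}
Let $t$ be a transition out of $X$. The tableaux $T$ of type $X$ are in bijection with the pairs $(i,S)$ in which $i$ drives $t$ and $S$ is a tableau of type $X^{(i)}$. Under this bijection,
\[
\wt(T)\rate(t)=\alpha\beta\,\wt(S).
\]
\end{lemma}

\begin{proof}
We obtain $S$ by erasing the row or column of the driver. A $\D$ has no column and an $\E$ has no row, so what remains is the diagram of $X^{(i)}$.

If $t$ is the exit, the driver's row has no boxes. Erasing it is a bijection that divides the weight by $\alpha$, and $\rate(t)=\beta$. The entry is the same, with a column in place of a row and with $\alpha$ and $\beta$ exchanged.

Now let $t$ swap positions $j$ and $j+1$, so that $\rate(t)=1$. There is no box below $(j,j+1)$ or to its right, so it is never blocked. By rule (ii) it holds a symbol, which may be $\beta$ exactly when $j$ drives $t$, and may be $\alpha$ exactly when $j+1$ drives $t$. If it holds $\beta$, take $i=j$. Row $j$ then consists of this $\beta$ and empty boxes to its left. Such a row obeys the rules whatever the other rows contain, and it blocks no box in another row because it has no $\alpha$. So erasing it is a bijection onto the tableaux of type $X^{(j)}$. The weight loses a factor $\alpha$ for the letter $\D$ and a factor $\beta$ for the symbol. If the box holds $\alpha$, take $i=j+1$ and erase column $j+1$ in the same way.
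\end{proof}

In Figure \ref{fig_DDEA}, take $t$ to be $\D\D\E\A\to\D\E\D\A$. The first two tableaux lose their second row and become the tableaux of type $\D\E\A$. The third loses its right column and becomes the tableau of type $\D\D\A$. Correspondingly, $t$ lies on the tours of $\D\E\A$ and $\D\D\A$.

\begin{proof} \emph{(Theorem \ref{main})}
For each $V\in\Omega_{n-1,r}$, send the amount $\alpha\beta\weight(V)$ around the tour of $V$, ignoring the idle steps. By Lemma \ref{erase}, the total amount that passes through a transition $t$ out of $X$ is
\begin{equation}\label{flow}
\sum_{i\text{ drives }t}\alpha\beta\weight(X^{(i)})=\weight(X)\rate(t),
\end{equation}
which is the flow of the function $\weight$ through $t$. A closed walk enters each state as often as it leaves it. So the flow in equals the flow out at every state, and $\weight$ is stationary.

Every state leads to $\E^{n-r}\A^r$: let the $\D$'s exit one at a time, starting with the right-most, and then move the $\A$'s to the right. Hence the stationary distribution is unique. Finally, $Z_{n,r}\geq\weight(\E^{n-r}\A^r)=\beta^{n-r}>0$, so we may normalize.
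\end{proof}

\begin{rem}
Each tour contains exactly one entry. Summing \eqref{flow} over all entries therefore shows that, for $r<n$, heavy particles enter at the stationary rate $\alpha\beta Z_{n-1,r}/Z_{n,r}$. This is the known formula for the current (see \cite{Arita,ALS}), in the present normalization.
\end{rem}

\section{A Markov chain on the tableaux obtained from the tours}\label{sec_chain}

Mandelshtam \cite[Section 4]{M} also shows that the two-species TASEP is the projection of a chain on the tableaux for which $\wt$ is stationary. The tours give such a chain with little extra work.

Consider the pairs $(T,t)$, where $\type(T)\in\Omega_{n,r}$ and $t$ is a transition out of $\type(T)$. By Lemma \ref{erase}, they are in bijection with the pairs $(S,s)$, where $\type(S)\in\Omega_{n-1,r}$ and $s$ is a non-idle step in the tour of $\type(S)$. Here $s$ is the step that performs $t$ with the driver given by the lemma.

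\begin{defn}
Let $\sigma$ be the permutation of the pairs $(T,t)$ that keeps $S$ fixed and replaces $s$ by the next non-idle step of the tour. Whenever $\sigma(T,t)=(T',t')$, let $T$ jump to $T'$ with rate $\rate(t)$.
\end{defn}

The map $\sigma$ is the counterpart of the bijections of \cite{DS} and \cite{Cao}. In the coordinates $(S,s)$ it is a rotation, so there is no inverse to construct.

\begin{thm}
This chain projects to the two-species TASEP: the jumps out of a tableau $T$ correspond one to one to the transitions out of $\type(T)$, with the same rates and the same resulting types. Moreover, $\wt$ is stationary for this chain.
\end{thm}

\begin{proof}
Let $\sigma(T,t)=(T',t')$. Idle steps do not change the word, so $\type(T')$ is the state that $t$ leads to. This proves the first claim. By Lemma \ref{erase},
\[
\wt(T)\rate(t)=\alpha\beta\,\wt(S)=\wt(T')\rate(t').
\]
Thus $\sigma$ matches the jumps into $T'$ with the jumps out of $T'$, and matched jumps carry the same flow.
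\end{proof}

\end{document}
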